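\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofof}[1]{\begin{proof}[Proof (of #1)]}{\end{proof}}

\newcommand{\AC}{\ensuremath{\mathrm{AC}}}
\newcommand{\DynFO}{\textup{\textsc{DynFO}}}
\newcommand{\BIT}{\ensuremath{\mathrm{BIT}}}
\newcommand{\db}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\f}[1]{\mathrm{#1}}

\title{Query Evaluation as a Parameter-free Change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a simpler proof of a theorem of Schwentick, Vortmeier and
Zeume: on ordered databases, every uniform $\AC^1$ query can be maintained in
\DynFO{} under parameter-free first-order changes. One round of evaluating a
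circuit is itself such a change, and can be added to the set of changes. It then
suffices to store all databases that arise from the current one by a change
sequence of a fixed logarithmic length. This single table obeys a single update
rule, and one fixed entry of it contains the query result. No threads, phases or
counters are needed.
\end{abstract}

\section{Introduction}\label{section:introduction}

A \emph{dynamic program} keeps the result of a fixed query up to date while the
underlying database is modified. It may store auxiliary relations, which it has
to redefine by first-order formulas after every modification. This model, and
the class \DynFO{} of queries maintainable in it, are due to Patnaik and
Immerman~\cite{PI97}. Dong, Su and Topor~\cite{DST95} developed a closely
related model.

Most work on \DynFO{} concerns changes of single tuples. Schwentick, Vortmeier
and Zeume~\cite{SVZ17} considered changes that are specified by first-order
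formulas and may rewrite the entire database. Their headline result concerns
formulas without parameters. Under any finite set of such changes, every uniform
$\AC^1$ query on ordered databases can be maintained, given a suitable
initialization.

Their proof schedules many speculative computations. At each time step it
launches a thread for every possible future of $2\log n$ changes. The thread
first computes the database that this future would produce, at twice the speed
at which changes arrive. It then evaluates the query for $\log n$ steps. It is
dropped as soon as the real changes deviate from its guess. The implementation
in the appendix of~\cite{SVZ17} is more economical, but still separates the two
phases. It keeps a table of future databases and a second table of partial
evaluations. The second table is indexed by a stage number and by a change
sequence of which only a stage-dependent prefix matters, and it has separate
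rules for starting and for continuing an evaluation.

\paragraph{Contributions}
We prove the same theorem (Theorem~\ref{theorem:main}) without distinguishing
between changing a database and computing on it. A round of circuit evaluation
is a parameter-free first-order change $\eta$ of a scratch relation. We add
$\eta$ to the given changes and obtain a finite alphabet $\Gamma$. For a
suitable $L=O(\log n)$, the program stores the database $\X_w=w(\db)$ for every
word $w\in\Gamma^L$, where $\db$ is the current database. When a change $\delta$
occurs, it sets
\[
  \X'_{u\gamma}\;=\;\gamma(\X_{\delta u})
  \qquad\text{for all } u\in\Gamma^{L-1},\ \gamma\in\Gamma .
\]
The query result is always found in the entry $\X_{\eta\cdots\eta}$.

The second table, its stages and its update rules thus disappear, and the
correctness of the update is one equation. The same rule also computes the
initialization. We carry out the proof for arbitrary schemas, query arities,
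finite sets of changes and domain sizes.

\paragraph{Related work}
Preparing for all possible future changes is the \emph{squirrel technique} of
Zeume and Schwentick~\cite{ZS14}. The table of future databases and its update
by shifting come from the appendix of~\cite{SVZ17}, where the relation $F$
stores this table for the real changes. The shift is the edge relation of a de
Bruijn graph~\cite{dB46}. Evaluating circuits by iterating a first-order formula
is textbook material~\cite[Theorem~5.22]{Imm99}. We prove both of these
ingredients below. What we add is that the second can be made a \emph{letter} of
the first, after which nothing else is required.

The thread construction later inspired the \emph{muddling} technique of Datta et
al.~\cite{DMSVZ19}. For single-tuple changes and almost domain independent
queries, it shows that maintenance for $\log n$ steps after an $\AC^1$
precomputation implies membership in \DynFO. Its proof again runs overlapping
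computations in two phases, and we do not use it. Definable changes are studied
further in the journal version~\cite{SVZ18} of~\cite{SVZ17} and in Vortmeier's
thesis~\cite{Vor19}.\footnote{Our comparison is with the proofs in the arXiv
version of~\cite{SVZ17} and in~\cite{DMSVZ19}. We did not have access to the
full texts of~\cite{SVZ18,Vor19}.}

\section{Preliminaries}\label{section:preliminaries}

A \emph{schema} is a finite set of relation and constant symbols. All databases
in this paper are \emph{ordered}: the domain is $[n]=\{0,\dots,n-1\}$ for some
$n\ge 1$, and a symbol $\le$ denotes its natural order. The relation $\BIT$
consists of the pairs $(i,j)$ such that bit $i$ of $j$ is~$1$. We call $\le$,
the constant symbols and, if present, $\BIT$ the \emph{fixed} symbols. All other
relation symbols are \emph{modifiable}. A \emph{$k$-ary query} $q$ maps each
database $\db$ over its schema to a $k$-ary relation $q(\db)$ on the same
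domain, where $k=0$ is allowed. Logarithms are to base~$2$.

As in~\cite{SVZ17}, $\AC^1$ means first-order uniform $\AC^1$~\cite{Imm99}. A
query $q$ over schema $\tau$ is in this class if circuits $C_n$ of depth
$O(\log n)$, with negation and unbounded fan-in conjunction and disjunction,
decide from the standard bit encoding of $(\db,\bar a)$ whether
$\bar a\in q(\db)$. Uniformity means that the gates of $C_n$ are tuples over
$[n]$ of a fixed length, and that first-order formulas over $\{\le,\BIT\}$
describe the circuit. We write $\f{And}(\bar g)$, $\f{Or}(\bar g)$ and
$\f{Not}(\bar g)$ for the formulas defining the gate types, $\f{Out}(\bar g)$
for the one defining the output gate, and $\f{Wire}(\bar h,\bar g)$ for the one
stating that $\bar h$ feeds into $\bar g$. Since the bit encoding is first-order
definable, there is also a formula $\f{On}(\bar x,\bar g)$ over
$\tau\cup\{\BIT\}$ stating that $\bar g$ is an input gate that carries $1$ on
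input $(\db,\bar x)$. The \emph{height} of a gate is the length of a longest
path ending in it.

Only to bound the complexity of the initialization, we use two standard
facts~\cite{Imm99}. Relations computable in logarithmic space are computable in
$\AC^1$. So are relations obtained from $\AC^1$-computable ones by $O(\log n)$
rounds of redefinition by fixed first-order formulas.

\section{Dynamic Programs with Parameter-free Changes}\label{section:framework}

We use the framework of~\cite{SVZ17}, specialised to changes without parameters.

\paragraph{Change Operations}
A \emph{parameter-free first-order replacement query}, or \emph{change} for
short, $\gamma$ consists of a first-order formula $\mu^\gamma_R(\bar x)$ for
each modifiable symbol $R$. The database $\gamma(\db)$ interprets each such $R$
by $\{\bar b\mid\db\models\mu^\gamma_R(\bar b)\}$, and agrees with $\db$ on the
domain and the fixed symbols. If no formula is specified for $R$, then
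$\mu_R^\gamma$ is $R(\bar x)$. Words of changes are applied from left to right,
so $(vw)(\db)=w(v(\db))$.

\paragraph{Dynamic Programs}
A \emph{dynamic program} for a finite set $\Delta$ of changes has finitely many
auxiliary relations. For each of them and each $\delta\in\Delta$ it has a
first-order \emph{update formula}. When $\delta$ occurs, all auxiliary relations
are replaced simultaneously by the relations that their update formulas define
in the old input and auxiliary databases. The input database is replaced by its
image under~$\delta$.

A run starts from a database $\db_\emptyset$ whose modifiable relations are
empty. An \emph{initialization} computes the first auxiliary relations from
$\db_\emptyset$. The program \emph{maintains} $(q,\Delta)$ if, for every such
$\db_\emptyset$ and every non-empty $\alpha\in\Delta^*$, a designated auxiliary
relation $Q$ equals $q(\alpha(\db_\emptyset))$ after the changes $\alpha$. We
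then say that $(q,\Delta)$ is in \DynFO{} with this initialization.

\section{Maintaining $\AC^1$ Queries}\label{section:main}

In this section we prove the theorem of~\cite[Section~5]{SVZ17}, including the
bound on the initialization given in its proof there.

\begin{theorem}\label{theorem:main}
For every $\AC^1$ query $q$ on ordered databases and every finite set $\Delta$
of parameter-free first-order replacement queries, $(q,\Delta)$ is in \DynFO{}
with an initialization computable in $\AC^1$.
\end{theorem}

The proof combines two observations. An $\AC^1$ query becomes first-order
definable after logarithmically many repetitions of one suitable change. And the
outcomes of all change sequences of a given logarithmic length can be
maintained.

We begin with the first observation. Let $\tau$ be the schema of $q$, and let
$\tau^+$ extend it by $\BIT$ and a new modifiable symbol $V$. For a
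$\tau$-database $\db$, let $\db^+$ be its expansion to $\tau^+$ in which $V$ is
empty.

\begin{lemma}\label{lemma:evaluation}
For every $\AC^1$ query $q$ there are an arity for $V$, a change $\eta$ and a
first-order formula $\psi(\bar x)$ over $\tau^+$, and an integer $c\ge1$ with
the following property. If $\db$ has $n\ge2$ elements and
$L=c\lceil\log n\rceil$, then $\psi$ defines $q(\db)$ in $\eta^L(\db^+)$.
\end{lemma}

\begin{proof}
Choose $c$ such that $L$ exceeds the depth of the circuit $C_n$ for $q$, for all
$n\ge2$. The change $\eta$ modifies only $V$. It replaces $V(\bar x,\bar g)$ by
\begin{align*}
\f{On}(\bar x,\bar g)
 &\;\lor\;\bigl(\f{Or}(\bar g)\land
   \exists\bar h\,(\f{Wire}(\bar h,\bar g)\land V(\bar x,\bar h))\bigr)\\
 &\;\lor\;\bigl(\f{And}(\bar g)\land
   \forall\bar h\,(\f{Wire}(\bar h,\bar g)\to V(\bar x,\bar h))\bigr)\\
 &\;\lor\;\bigl(\f{Not}(\bar g)\land
   \exists\bar h\,(\f{Wire}(\bar h,\bar g)\land\neg V(\bar x,\bar h))\bigr).
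\end{align*}
This recomputes each gate from its predecessors, which have smaller height. By
induction on $i$, after $i$ applications of $\eta$ the truth value of
$V(\bar a,\bar g)$ is the value of $\bar g$ on input $(\db,\bar a)$, for all
$\bar a$ and all gates $\bar g$ of height less than $i$. So we can take
$\psi(\bar x)=\exists\bar g\,(\f{Out}(\bar g)\land V(\bar x,\bar g))$.
\end{proof}

For the second observation, fix an ordered finite set $\Gamma$ of at least two
changes and an integer $c\ge1$. Let $n\ge2$ and $L=c\lceil\log n\rceil$. A
\emph{table} is a family $(\X_w)_{w\in\Gamma^L}$ of databases that agree with
the input database on the domain and the fixed symbols. The \emph{lookahead
table} of $\db$ is the table with $\X_w=w(\db)$.

Tables can be stored in relations of constant arity. Indeed, $L\le2c\log n$, and
therefore $|\Gamma|^L\le n^e$ for $e=\lceil2c\log|\Gamma|\rceil$. Let
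$\code{w}\in[n]^e$ be the tuple whose lexicographic rank equals that of $w$ in
$\Gamma^L$. We store a table in the relations
\[
  T_R=\{(\code{w},\bar b)\mid w\in\Gamma^L,\ \bar b\in R^{\X_w}\},
\]
one for each modifiable $R$. For a formula $\varphi$ and fresh variables
$\bar v$, let $\varphi[\bar v]$ result from replacing every atom $R(\bar y)$
with modifiable $R$ by $T_R(\bar v,\bar y)$. For $\bar v=\code{w}$, this formula
evaluates $\varphi$ in $\X_w$.

\begin{lemma}\label{lemma:lookahead}
On domains of size $n\ge2$, the lookahead table of the current database can be
maintained under the changes in $\Gamma$, with an initialization computable in
$\AC^1$. The update formulas mention only auxiliary relations and fixed symbols.
\end{lemma}

\begin{proof}
For $\delta,\gamma\in\Gamma$, the initialization provides the relation
\[
  S_{\delta,\gamma}=\{(\code{\delta u},\code{u\gamma})\mid u\in\Gamma^{L-1}\},
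\]
which is never modified. It is computable in logarithmic space, as it only
involves arithmetic on numbers of $O(\log n)$ bits. On change $\delta$, the
update formula for $T_R(\bar z,\bar x)$ is
\[
  \bigvee_{\gamma\in\Gamma}\exists\bar v\,
  \bigl(S_{\delta,\gamma}(\bar v,\bar z)\land\mu^\gamma_R[\bar v](\bar x)\bigr).
\]
If $\bar z$ is not a code, then no disjunct holds. If $\bar z=\code{u\gamma}$,
then only the disjunct for $\gamma$ can hold, and only with
$\bar v=\code{\delta u}$. Hence these formulas turn any table $(\X_w)$ into the
table $(\X'_w)$ with
\begin{equation}\label{eq:rule}
  \X'_{u\gamma}=\gamma(\X_{\delta u})
  \qquad\text{for all } u\in\Gamma^{L-1},\ \gamma\in\Gamma .
\end{equation}
If the old table is the lookahead table of $\db$, then
\[
  \X'_{u\gamma}=\gamma\bigl((\delta u)(\db)\bigr)=(u\gamma)\bigl(\delta(\db)\bigr),
\]
so the new one is the lookahead table of $\delta(\db)$.

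For the initialization, start with all $T_R$ empty, so that every entry is
$\db_\emptyset$. Apply~\eqref{eq:rule} $L$ times, with any fixed $\delta$. By
induction, after $j\le L$ rounds the entry at $w$ is $s(\db_\emptyset)$, where
$s$ is the suffix of $w$ of length $j$. Indeed, if $j<L$ and $s$ is the suffix
of $\delta u$ of length $j$, then $s\gamma$ is the suffix of $u\gamma$ of length
$j+1$. Thus $L$ first-order rounds yield the lookahead table of $\db_\emptyset$,
and the initialization is in $\AC^1$.
\end{proof}

\begin{proofof}{Theorem~\ref{theorem:main}}
We may assume that $\Delta$ is non-empty. Let first $n\ge2$, and take $\eta$,
$\psi$ and $c$ from Lemma~\ref{lemma:evaluation}. We regard each
$\delta\in\Delta$ as a change over $\tau^+$ that leaves $V$ as it is, so that
$\delta(\db^+)=\delta(\db)^+$. Let $\Gamma=\Delta\cup\{\eta\}$, with $\eta$ as a
new and smallest letter. Then $\code{\eta^L}=(0,\dots,0)$.

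The program receives $\BIT$ from the initialization and never modifies it. By
Lemma~\ref{lemma:lookahead}, it can maintain the lookahead table of $\db^+$ over
$\Gamma$, where $\db$ is the current input database. The entry of this table at
$\eta^L$ is $\eta^L(\db^+)$. By Lemma~\ref{lemma:evaluation}, the formula
$\psi[0,\dots,0]$ therefore defines $q(\db)$. The update formula for $Q$
evaluates this formula on the new table. That is, it arises from
$\psi[0,\dots,0]$ by replacing each $T_R$ with its update formula.

Finally, there are only finitely many databases with $n=1$, and each is
described by a first-order sentence. On these, $q(\delta(\db))$ is first-order
definable in $\db$. The update formula for $Q$ uses this definition whenever
$\forall x\forall y\;x=y$ holds.
\end{proofof}

\section{Conclusion}\label{section:conclusion}

We have seen that maintaining $\AC^1$ queries under parameter-free changes is a
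special case of maintaining a lookahead table. The change $\eta$ never occurs in
a run, but the program is prepared for it, and being prepared for $L$
occurrences of $\eta$ means knowing the query result.

The work of evaluating the query is still spread over $L$ steps. After changes
$\delta_1,\dots,\delta_t$ with $t\ge L$, the entry at $\eta^L$ descends from the
entries at
\[
  \delta_t\eta^{L-1},\quad \delta_{t-1}\delta_t\eta^{L-2},\quad\dots,\quad
  \delta_{t-L+1}\cdots\delta_t
\]
of the $L$ preceding tables. This chain plays the role of the evaluation phase
of the surviving thread in~\cite{SVZ17}. Here it is a consequence of
rule~\eqref{eq:rule}, and neither the program nor the proof has to keep track of
it.

The table has $|\Gamma|^L$ entries, which is polynomial only as long as
$L=O(\log n)$. Can every query computable by uniform polynomial-size circuits of
depth $O(\log^2 n)$ be maintained under parameter-free changes by other means?

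\begin{thebibliography}{99}

\bibitem{dB46}
N.~G. de Bruijn.
A combinatorial problem.
\emph{Proc. Koninklijke Nederlandse Akademie van Wetenschappen},
49:758--764, 1946.

\bibitem{DMSVZ19}
S.~Datta, A.~Mukherjee, T.~Schwentick, N.~Vortmeier, and T.~Zeume.
A strategy for dynamic programs: Start over and muddle through.
\emph{Log. Methods Comput. Sci.}, 15(2):12:1--12:26, 2019.

\bibitem{DST95}
G.~Dong, J.~Su, and R.~W. Topor.
Nonrecursive incremental evaluation of datalog queries.
\emph{Ann. Math. Artif. Intell.}, 14(2--4):187--223, 1995.

\bibitem{Imm99}
N.~Immerman.
\emph{Descriptive Complexity}.
Springer, 1999.

\bibitem{PI97}
S.~Patnaik and N.~Immerman.
Dyn-FO: A parallel, dynamic complexity class.
\emph{J. Comput. Syst. Sci.}, 55(2):199--209, 1997.

\bibitem{SVZ17}
T.~Schwentick, N.~Vortmeier, and T.~Zeume.
Dynamic complexity under definable changes.
In \emph{ICDT 2017}, LIPIcs 68, pages 19:1--19:18, 2017.
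Version with appendix: arXiv:1701.02494.

\bibitem{SVZ18}
T.~Schwentick, N.~Vortmeier, and T.~Zeume.
Dynamic complexity under definable changes.
\emph{ACM Trans. Database Syst.}, 43(3), 2018.

\bibitem{Vor19}
N.~Vortmeier.
\emph{Dynamic Expressibility under Complex Changes}.
PhD thesis, TU Dortmund University, 2019.

\bibitem{ZS14}
T.~Zeume and T.~Schwentick.
Dynamic conjunctive queries.
In \emph{ICDT 2014}, pages 38--49, 2014.

\end{thebibliography}

\end{document}
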